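\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm2e}
\usepackage{cite}
\newcommand{\AAA}{$\mathcal{A}$}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\Ex}{{\mathbb E}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Cb}{Cb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\begin{document}
\title{Model checking in interpretations\\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a zero-error randomized algorithm that decides whether an $n$-vertex graph $H$ satisfies a first order sentence $\varphi$.
Its expected running time is $f(\varphi)\,n^{O(d)}$ whenever $H$ is obtained by a fixed $d$-dimensional first order interpretation
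from a graph $G$ excluding a fixed topological minor.
The vertices of $H$ are $d$-tuples of vertices of $G$, or equivalence classes of such tuples,
but neither $G$ nor the tuples are given to the algorithm.

For $d\ge 2$, these graph classes need not be monadically dependent, even if $G$ is a star.
So they are not covered by the recent theorem of Dreier, M\"ahlmann and Toru\'nczyk,
which determines the limit of tractability for hereditary classes.
\end{abstract}

\section{Introduction}

An algorithmic metatheorem provides efficient algorithms for all problems expressible in a given logic on a given class of inputs.
This paper concerns first order model checking,
the problem of deciding whether a graph satisfies a first order sentence, parameterized by the sentence.
The problem is fixed parameter tractable for graphs with bounded maximum degree~\cite{seese},
planar graphs~\cite{frick}, classes with bounded expansion~\cite{dkt} and nowhere dense classes~\cite{gks}.

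Much of the later research asked whether tractability survives
when a sparse graph $G$ is hidden by a first order interpretation $I$, so that only the graph $I(G)$ is available.
This was confirmed for graphs $G$ with bounded maximum degree in~\cite{ghlor}.
Gajarsk\'y and Kr\'al'~\cite{gk} recorded the folklore conjecture that it holds for all classes with bounded expansion,
and proved it when $I$ complements the edges on a bounded number of vertex subsets.
The conjecture was then proved for planar graphs~\cite{bonnet} and in full~\cite{dms},
and the result was extended to monadically stable classes~\cite{stable}.
It is also known how to compute a sparse graph that interprets $I(G)$~\cite{dgp}.
Most recently, Dreier, M\"ahlmann and Toru\'nczyk~\cite{dmt}, building on~\cite{dmpt},
proved tractability for every monadically dependent class.
The problem is AW[$*$]-hard on every other hereditary class~\cite{flip}.

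The conjecture from~\cite{gk} is stated for {\em simple} interpretations, where the vertices of $I(G)$ are vertices of $G$.
In the general notion used in logic, an interpretation has a {\em dimension} $d$, and
the vertices of $I(G)$ are $d$-tuples of vertices of $G$, possibly taken modulo a definable equivalence.
Cartesian, tensor, strong and lexicographic powers are of this form, and so are token graphs with a fixed number of tokens.
Such interpretations do not preserve monadic dependence.
For example, the Cartesian square of the star $K_{1,n}$ contains the $1$-subdivision of $K_{n,n}$ as an induced subgraph.
So the algorithm from~\cite{dmt} gives no guarantee for the resulting classes.
The hardness result does not apply either, because the classes are not hereditary.
Since model checking in $I(G)$ is easy when $G$ is known,
we believe that the word ``simple'' can be dropped.

\begin{conjecture}
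\label{conj}
First order model checking is fixed parameter tractable in $I(\GG)$
for every class $\GG$ with bounded expansion and every first order interpretation scheme $I$ of any dimension.
\end{conjecture}

Our main result confirms this, with a randomized algorithm, for all classes that exclude a topological minor.
These include graphs with bounded maximum degree, graphs with bounded tree-width, planar graphs and all proper minor-closed classes.
We are not aware of an earlier result of this kind for $d\ge 2$, even for forests or for graphs with bounded maximum degree.

\begin{theorem}
\label{thm-main}
There is a randomized algorithm \AAA{} that takes a graph $H$ and a first order sentence $\varphi$,
always correctly decides whether $H\models\varphi$, and satisfies the following.
For every class $\GG$ of colored graphs excluding a topological minor and every interpretation scheme $I$ of dimension $d$,
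there is a function $f$ such that the expected running time of \AAA{} is at most $f(\varphi)\,n^{24d+6}$
whenever $H$ is an $n$-vertex graph isomorphic to a member of $I(\GG)$.
\end{theorem}

The algorithm is given neither $\GG$ nor $I$.
Since interpretations compose, the family of classes covered by Theorem~\ref{thm-main} is closed under all first order interpretations.
The theorem falls short of Conjecture~\ref{conj} in that it uses randomness and does not cover all classes with bounded expansion;
we return to this in Section~\ref{sec-concl}.
We give no bound on the function $f$.

The algorithms in~\cite{ghlor,gk,dgp} recover a sparse graph from the input.
In higher dimensions, the input may say very little about the coordinates of its vertices.
For instance, suppose that the vertices are triples $(u,v,w)$ and
the third coordinates are compared only for triples that agree on $u$ and $v$.
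Then the third coordinate can be renamed independently for each pair $(u,v)$.
We therefore recover no coordinates, and the graph $G$ appears only in the analysis.

Instead, we follow Gajarsk\'y, Gorsky and Kreutzer~\cite{ggk},
who reduced model checking to showing that two vertices have the same type, and
proposed to do so by restricted Ehrenfeucht--Fra\"{\i}ss\'e games.
Our proof has three steps.
First, given a set $Y$ of vertices, we grow a set $L$ of vertices that distinguish between the members of $Y$,
at each stage looking only at the edges incident with the part of $L$ found so far.
We prove that if the members of $Y$ are placed symmetrically in $G$,
then the edges incident with $L$ certify that they have the same type (Lemma~\ref{lm-cert}).
This process is a first order analogue of the local certificates in Babai's isomorphism test~\cite{babai}, and
Lemma~\ref{lm-trivial} plays the role of his lemma on unaffected stabilizers.
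Second, we show how to find a set $Y$ for which these edges form a small fraction of all edges (Lemma~\ref{lm-search}).
Both growing $L$ and verifying the certificate are model checking problems on these edges, and we solve them recursively.
The formulas get longer at each level, and the third step bounds the depth of the recursion (Lemma~\ref{lm-depth}).

\section{Preliminaries}
\label{sec-prelim}

We now fix the notation and collect the known results that we use.

Graphs are simple, and they are finite unless they arise as ultraproducts.
A graph may carry finitely many {\em colors}, which are arbitrary sets of vertices.
The {\em $q$-type} of a tuple of vertices is the set of formulas of quantifier rank at most $q$ that the tuple satisfies.
If $q$, the colors and the length of the tuple are fixed,
there are finitely many $q$-types and each is defined by a formula of rank at most $q$.
We fix an integer $p\ge 2$ and write $\GG_p$ for the class of colored graphs with no subdivision of $K_p$.
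It suffices to prove Theorem~\ref{thm-main} for these classes, and all constants may depend on $p$.

An {\em interpretation scheme} $I$ of dimension $d$ consists of formulas
$\psi_V(\bar x)$, $\psi_\approx(\bar x,\bar y)$ and $\psi_E(\bar x,\bar y)$, and
one formula $\psi_P(\bar x)$ for each color $P$ of the output, where $\bar x$ and $\bar y$ have length $d$.
The formulas may have further free variables, which are evaluated at a tuple $\bar a$ of {\em parameters}.
The graph $I(G,\bar a)$ is defined when $\psi_\approx$ is an equivalence on the tuples satisfying $\psi_V$.
Its vertices are the equivalence classes.
Two distinct classes are adjacent if some of their members satisfy $\psi_E$ in some order, and
a class has color $P$ if one of its members satisfies $\psi_P$.
The class $I(\GG)$ consists of all graphs $I(G,\bar a)$ with $G\in\GG$.

An {\em instance} of $I$ is a triple $(H,G,\bar a)$ with $G\in\GG_p$ and $H=I(G,\bar a)$,
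together with a choice of a member $\hat x\in V(G)^d$ of each vertex $x$ of $H$.
We call $\hat x$ the {\em name} of $x$.
Every formula about vertices of $H$ translates to a formula about their names and $\bar a$ in $G$, and
the translation does not depend on the instance.

A tuple $\bar z$ {\em $\rho$-separates} tuples $\bar u$ and $\bar v$ if
every path of length at most $\rho$ from an entry of $\bar u$ to an entry of $\bar v$, including a one-vertex path,
contains an entry of $\bar z$.
The next proposition is a standard consequence of Gaifman's theorem~\cite{gaifman} and
the Feferman--Vaught theorem for disjoint unions; see~\cite{pst}.
The radius does not depend on $k$ because
deleting the edges at $\bar z$ and recording them by colors does not increase the quantifier rank.

\begin{proposition}
\label{prop-sep}
For every formula $\varphi(\bar u,\bar v)$, there is $\rho$ such that the following holds for every $k$.
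There is a Boolean combination of formulas of the forms $\alpha(\bar u,\bar z)$ and $\beta(\bar v,\bar z)$, where $|\bar z|=k$,
that is equivalent to $\varphi(\bar u,\bar v)$ in every graph whenever $\bar z$ $\rho$-separates $\bar u$ and $\bar v$.
\end{proposition}

We also need two standard properties of weak coloring numbers.

\begin{proposition}
\label{prop-wcol}
For every $r$, there is $w$ such that
the vertices $v$ of any $G\in\GG_p$ can be assigned sets $R(v)$ of at most $w$ vertices with the following properties.
Every path of length at most $2r$ between $v$ and $v'$ meets $R(v)\cap R(v')$.
For every non-empty $A\subseteq V(G)$, there are at most $2^{w+1}|A|$ different sets $R(v)\cap A$.
\end{proposition}

\begin{proof}
Given an order of $V(G)$, say that $v$ weakly $k$-reaches $u$ if
$u$ is the smallest vertex of some path of length at most $k$ from $v$ to $u$.
The class $\GG_p$ has bounded expansion~\cite{sparsity},
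so there is an order in which each vertex weakly $4r$-reaches at most $w=w(p,r)$ vertices~\cite{zhu}.
Let $R(v)$ consist of the vertices that $v$ weakly $2r$-reaches.
The first property is witnessed by the smallest vertex of the path.
The second holds because the largest vertex of a non-empty set $R(v)\cap A$ weakly $4r$-reaches all of this set.
\end{proof}

Two of our lemmas are proved using ultraproducts.
These are taken over a non-principal ultrafilter on $\NN$ and in a countable language, so they are $\aleph_1$-saturated.
We use the following facts from stability theory, which can be found in~\cite{pillay,tz}.
Algebraic closure, denoted by $\acl$, includes imaginary elements.
\begin{itemize}
\item[(S1)] A structure interpretable with parameters in a stable structure is stable.
In a stable structure, the type of a tuple over any set $X$ is definable with parameters from $X$.
\item[(S2)] Let $e$ and $e'$ be countable tuples of imaginaries in a stable structure.
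There is a countable tuple $c=\Cb(e/e')$ in $\acl(e')$, the canonical base, such that
$e$ is independent from $e'$ over $c$, the type of $e$ over $c$ is stationary, and
$c$ is algebraic over every infinite Morley sequence of this type.
\item[(S3)] In a superstable structure, no finite tuple satisfies an infinite sequence of formulas
each of which divides over the parameters of the preceding ones.
\end{itemize}
The next proposition is due to Herre, Mekler and Smith~\cite{hms} in the case of graphs.
We recall the argument since we need it for other structures too.

\begin{proposition}
\label{prop-super}
An infinite structure in a finite relational language whose Gaifman graph has no subdivision of $K_k$, for some $k$, is superstable.
\end{proposition}

\begin{proof}
The assumption passes to all models of the theory of the structure.
Let $M\prec M'$ be two models, let $v\in M'\setminus M$, and
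let $Q$ be the component containing $v$ of the Gaifman graph of $M'$ with $M$ deleted.
If $Q$ has $k$ neighbors in $M$, then a finite connected subset of $Q$ is adjacent to all $k$ of them.
By elementarity, $M$ contains arbitrarily many disjoint such sets, and they yield a subdivision of $K_k$.
So the neighbors of $Q$ in $M$ form a finite tuple $\bar c$.
By composing Ehrenfeucht--Fra\"{\i}ss\'e games,
the type of $v$ over $M$ is determined by $\bar c$ and the theory of the structure induced on $Q\cup\bar c$ with $v$ and $\bar c$ named.
Hence, there are at most $|M|+2^{\aleph_0}$ types of elements over $M$, which implies superstability.
\end{proof}

\section{Certifying equal types}

In this section, we show how to find vertices with the same $q$-type
by evaluating formulas only in graphs with few edges.
We first define the certificates. The definition applies to every graph.

Let $H$ be a graph and $Y$ a set of at least two of its vertices.
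We define sets $L_0\subseteq L_1\subseteq\cdots$ of vertices and graphs $H_0,H_1,\ldots$, starting with $L_0=\emptyset$.
\begin{itemize}
\item The graph $H_i$ has the vertices and the colors of $H$, and the additional colors $Y,L_1,\ldots,L_i$.
Its edges are the edges of $H$ with at least one end in $L_i$.
\item The set $L_{i+1}$ consists of $L_i$ and all vertices $x$ such that
the pairs $(x,y)$, $y\in Y$, do not all have the same $i$-type in $H_i$.
\end{itemize}
We write $L_i(Y)$ and $H_i(Y)$ when $Y$ varies.
The set $L_{i+1}$ is defined in $H_i$ by a formula $\lambda_i(x)$ of rank at most $i+2$.
Hence, each $L_i$ and each $H_i$ is defined by fixed formulas in $(H,Y)$, the graph $H$ with $Y$ added as a color.

For $i\ge 1$ and tuples $\bar u$ and $\bar u'$ of equal length,
let $\omega_i^0(\bar u,\bar u')$ be the formula on $H_i$ stating the following two conditions:
\begin{itemize}
\item for every $k$, either $u_k=u'_k$ or both $u_k$ and $u'_k$ belong to $L_i$, and
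\item the tuples agree on equalities, on the colors of $H$, and on adjacency in $H_i$.
\end{itemize}
We further define
$$\omega_i^{q+1}(\bar u,\bar u')=
\forall v\,\exists v'\,\omega_i^q(\bar uv,\bar u'v')\;\wedge\;\forall v'\,\exists v\,\omega_i^q(\bar uv,\bar u'v')\;\mbox{,}$$
and we let $\Omega_i^q$ be the sentence stating that $\omega_i^q(y,y')$ holds for all $y,y'\in Y$.
A set $Y$ of size $s$ is a {\em $q$-certificate} if $H_s(Y)\models\Omega_s^q$.

\begin{lemma}
\label{lm-sound}
If $H_i\models\omega_i^q(\bar u,\bar u')$,
then $H_{i+1}\models\omega_{i+1}^q(\bar u,\bar u')$ and the tuples $\bar u$ and $\bar u'$ have the same $q$-type in $H$.
In particular, all vertices of a $q$-certificate have the same $q$-type in $H$.
\end{lemma}

\begin{proof}
Suppose that the first condition of $\omega_i^0$ holds, and consider indices $k$ and $l$.
If $u_k$ or $u_l$ belongs to $L_i$, then $H$ and $H_i$ agree on both pairs $u_ku_l$ and $u'_ku'_l$.
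Otherwise, the two pairs are equal.
So $H_i$ can be replaced with $H$ in the second condition.
This proves the lemma for $q=0$, and the general case follows by induction on $q$.
\end{proof}

\subsection{Structural results}

We now prove that instances of an interpretation scheme contain many certificates.
Let $(H,G,\bar a)$ be an instance of a scheme of dimension $d$.
A set $J\subseteq V(H)$ is {\em $r$-homogeneous} if
there is a tuple $S$ of at most $|\bar a|+dp$ vertices of $G$ that starts with $\bar a$ and satisfies the following.
\begin{itemize}
\item The tuples $(\hat y,S)$, $y\in J$, have the same $r$-type in $G$.
\item The sets $B_r(y)$, $y\in J$, are pairwise disjoint,
where $B_r(y)$ consists of the vertices of $G-S$ at distance at most $r$ in $G-S$ from an entry of $\hat y$.
\end{itemize}
We call $S$ the {\em separator}.
An $r$-homogeneous set is $r'$-homogeneous with the same separator for all $r'\le r$.
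If $|J|\ge 2$, then each $\hat y$ has an entry outside $S$, since the names are distinct and have the same type together with $S$.
A set is {\em $r$-good} if it is contained in an $r$-homogeneous set of size at least $r$.

\begin{lemma}
\label{lm-swap}
For every scheme $I$, integer $s\ge 2$ and formula $\varphi(\bar x,y)$, there is $\rho$ such that the following holds in every instance of $I$.
If $Y$ is a $\rho$-homogeneous set of size $s$, $y,y'\in Y$, and the names of the vertices of $\bar x$ avoid $B_\rho(y)\cup B_\rho(y')$,
then $\varphi(\bar x,y)$ and $\varphi(\bar x,y')$ are equivalent in $(H,Y)$.
\end{lemma}

\begin{proof}
We may assume that $y\ne y'$.
Let $\bar v$ list $\bar a$ and the names of the vertices of $\bar x$ and of $Y\setminus\{y,y'\}$.
Translate $\varphi(\bar x,y)$ to a formula $\varphi^*(\hat y,\hat y',\bar v)$ on $G$, expressing the color $Y$ by listing its members.
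Then $\varphi^*(\hat y',\hat y,\bar v)$ expresses $\varphi(\bar x,y')$.

The tuple $S$ $\rho$-separates $(\hat y,\hat y')$ from $\bar v$, and it $\rho$-separates $\hat y$ from $(\hat y',S)$.
Two applications of Proposition~\ref{prop-sep} turn $\varphi^*$ into a Boolean combination of formulas about
$(\hat y,S)$, about $(\hat y',S)$ and about $(\bar v,S)$.
Since the length of $S$ is bounded, we can choose $\rho$ larger than all radii and ranks that appear.
Exchanging $\hat y$ and $\hat y'$ then does not change the value of the combination.
\end{proof}

Applying Lemma~\ref{lm-swap} to the formulas that describe the $i$-types of pairs in $H_i$, $i<s$, gives the following.

\begin{corollary}
\label{cor-ball}
For every scheme $I$ and integer $s\ge 2$, there is $\rho$ such that the following holds in every instance of $I$.
If $Y$ is a $\rho$-homogeneous set of size $s$ and $x\in L_s(Y)$, then $\hat x$ meets $B_\rho(y)$ for some $y\in Y$.
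\end{corollary}

The next lemma contains all that we need to know about $G$ when searching for a good set.

\begin{lemma}
\label{lm-lists}
For every scheme $I$ of dimension $d$, every $s\ge 2$ and every sufficiently large $r$,
there are integers $b$, $c$ and $N\ge s$, where $b$ depends only on $d$, $p$ and $r$, such that
every instance of $I$ admits functions $F_1,\ldots,F_b:V(H)\to V(G)$ with the following properties.
\begin{itemize}
\item[(a)] No two vertices of $H$ agree on all the functions $F_1,\ldots,F_b$.
\item[(b)] Any $N$ vertices of $H$ contain a set $Y$ that is {\em regular} in the following sense.
The set $Y$ has size $s$ and is $r$-good, and
for every $x\in L_s(Y)$ there are $y\in Y$ and indices $i$ and $i'$ such that $F_i(y)=F_{i'}(x)$ and $F_i$ is not constant on $Y$.
\item[(c)] For every non-empty $U\subseteq V(H)$, there is a partition of $V(H)$ into at most $c|U|^d$ classes such that
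the following holds for every set $Z$ of $s-1$ vertices.
Each class can be split into at most $c$ parts so that,
for $y\notin Z$, the sets $L_i(Z\cup\{y\})\cap U$, $i\le s$, depend only on the part containing $y$.
\end{itemize}
\end{lemma}

\begin{proof}
The statement $x\in L_i(Z\cup\{y\})$ translates to a formula $\theta_i(\hat y,\bar v)$ on $G$,
where $\bar v$ lists $\hat x$, $\bar a$ and the names of the vertices of $Z$.
Let $r$ be at least the constant of Corollary~\ref{cor-ball} and the radii given by Proposition~\ref{prop-sep} for $\theta_1,\ldots,\theta_s$.
Take $w$ and the sets $R(v)$ from Proposition~\ref{prop-wcol}, and
write $R(\bar v)$ for the union of $R(v)$ over the entries $v$ of a tuple $\bar v$.
Set $b=d(w+1)$, and
let $F(x)=(F_1(x),\ldots,F_b(x))$ be a list of the vertices of $R(\hat x)$, with repetitions, that starts with $\hat x$.
This gives (a).

We next prove (b).
We pass to smaller and smaller subsets $J$ of the given $N$ vertices; $J$ stays as large as we wish if $N$ is large.
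By the sunflower lemma~\cite{er}, we can assume that the sets $R(\hat y)$, $y\in J$, have the same pairwise intersections.
Let $S_0$ consist of this intersection and the entries of $\bar a$.
The size of $S_0$ is bounded, and each vertex outside $S_0$ belongs to at most one set $R(\hat y)$.
By Proposition~\ref{prop-wcol}, the balls of radius $r$ in $G-S_0$ around entries of different names are disjoint.

For $y\in J$ and $k\le d$, define a set $T_k(y)\subseteq S_0$ as follows.
If the $k$-th entry of $\hat y$ is in $S_0$, then $T_k(y)$ consists of this entry.
Otherwise, it consists of the vertices of $S_0$ with a neighbor in the ball around this entry.
We can assume that $T_k(y)=T_k$ does not depend on $y$.
Then $|T_k|<p$, since otherwise $\binom{p}{2}$ disjoint balls would yield a subdivision of $K_p$ with branch vertices in $T_k$.
Let $S$ list $\bar a$ and then $T_1\cup\cdots\cup T_d$.
No vertex of $S_0$ outside $S$ is an entry of one of the names or has a neighbor in one of the balls,
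so the balls are the same in $G-S$ and in $G-S_0$.
Finally, we can assume that the tuples $(\hat y,S)$ have the same $r$-type and that $|J|\ge\max\{r,s\}$.

Every set $Y\subseteq J$ of size $s$ is now $r$-good.
If $x\in L_s(Y)$, then Corollary~\ref{cor-ball} gives $y\in Y$ and a path of length at most $r$ in $G-S_0$ from $\hat y$ to $\hat x$.
This path contains a vertex of $R(\hat y)\cap R(\hat x)$, say $F_i(y)=F_{i'}(x)$.
This vertex is outside $S_0$, so it appears in the list of no other vertex of $Y$.
Hence, $F_i$ is not constant on $Y$, and $Y$ is regular.

It remains to prove (c).
The {\em trace} of $y$ on $A\subseteq V(G)$ is the set of pairs $(i,F_i(y))$ with $F_i(y)\in A$.
Let $A$ be the union of the sets $R(\hat x)$, $x\in U$.
By Proposition~\ref{prop-wcol}, there are $O(|U|^d)$ sets $R(\hat y)\cap A$, and so $O(|U|^d)$ traces on $A$.
Let $q'$ bound the ranks of the formulas given by Proposition~\ref{prop-sep} for $\theta_1,\ldots,\theta_s$ and all $k\le b$.
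Put two vertices in the same class if they have the same trace on $A$ and their lists have the same $q'$-type in $G$.
Given $Z$, split each class according to the trace on the union of $R(\bar a)$ and the sets $R(\hat z)$, $z\in Z$.
This union has bounded size, so the number of parts of each class is bounded.

Fix $x\in U$ and the corresponding tuple $\bar v$.
The entries of $F(y)$ that lie in $R(\bar v)$ form a tuple $\bar z$ that $2r$-separates $\hat y$ and $\bar v$.
The part containing $y$ determines the tuple $\bar z$, the positions of its entries in $F(y)$, and hence the $q'$-type of $(\hat y,\bar z)$.
By Proposition~\ref{prop-sep}, it determines whether $\theta_i(\hat y,\bar v)$ holds.
\end{proof}

The sets $L_i$ collect the vertices that distinguish between members of $Y$ on their own.
Other vertices could conceivably do so jointly, and the next lemma will exclude this.
Its conclusion is a form of total triviality in the sense of Goode~\cite{goode}.
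Triviality does not pass to reducts in general~\cite{evans}, so we cannot simply inherit it from $G$.

\begin{lemma}
\label{lm-trivial}
Let $M$ be an $\aleph_1$-saturated stable structure in a countable language, and let $Y$ be a subset of $M$ definable without parameters.
Suppose that every $x\in M$ is assigned a set $\sigma(x)\subseteq Y$ of size at most $d$ such that
$\sigma(y)=\{y\}$ for all $y\in Y$ and $\acl(A)\cap Y\subseteq\sigma(A)$ for all $A\subseteq M$,
where $\sigma(A)=\bigcup_{x\in A}\sigma(x)$.
If $\bar u$ and $\bar v$ are finite tuples such that $\acl(\bar u)$ and $\acl(\bar v)$ are disjoint from $Y$,
then $\acl(\bar u\bar v)$ is disjoint from $Y$.
\end{lemma}

\begin{proof}
Suppose that $y\in\acl(\bar u\bar v)\cap Y$.
Set $e_0=\bar u$, $e_1=\bar v$, and $e_{j+1}=\Cb(e_jy/e_{j-1})$ for $j\ge 1$.
By (S2), $y$ is independent from $e_{j-1}$ over $e_je_{j+1}$.
It follows by induction that $y\in\acl(e_je_{j+1})$ for every $j$.
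Each $e_j$ is algebraic over $\bar u$ or over $\bar v$, so $y\notin\acl(e_j)$.

For a tuple $e$ of imaginaries,
let $\tau(e)$ be the intersection of the sets $\sigma(A)$ over all $A\subseteq M$ with $e\subseteq\acl(A)$.
A {\em copy} of $e_j$ is a tuple with the same type as $e_j$.
By saturation, every copy $e$ of $e_j$ is algebraic over at most $|\bar u|+|\bar v|$ elements of $M$.
Hence, $|\tau(e)|\le d(|\bar u|+|\bar v|)$.
We will show that for every $j\ge 1$ and every copy $e$ of $e_{j+1}$, there is a copy $e'$ of $e_j$ with $|\tau(e')|>|\tau(e)|$.
Starting with a large $j$ and repeating this step contradicts the bound.

Take a Morley sequence of the type of $e_jy$ over $e_{j+1}$, and
use saturation to transfer it to a sequence $(e^k,y^k)$, $k\in\NN$, over $e$.
Each $e^k$ is a copy of $e_j$, and $y^k\in\acl(e^ke)\cap Y$.
The elements $y^k$ are distinct, since they are independent and not algebraic over $e$.
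By (S2), $e$ is algebraic over every infinite subsequence.

Consider $z\in\tau(e)$, and suppose that $z\notin\tau(e^k)$ for infinitely many $k$.
For each such $k$ with $y^k\ne z$, choose $A_k\subseteq M$ with $e^k\subseteq\acl(A_k)$ and $z\notin\sigma(A_k)$.
The union $A$ of the sets $A_k\cup\{y^k\}$ satisfies $e\subseteq\acl(A)$ and $z\notin\sigma(A)$, which contradicts $z\in\tau(e)$.
Since $\tau(e)$ is finite, we conclude that $\tau(e)\subseteq\tau(e^k)$ for all but finitely many $k$.

Fix a finite set $D\subseteq M$ with $e\subseteq\acl(D)$, and
choose $k$ such that $\tau(e)\subseteq\tau(e^k)$ and $y^k\notin\sigma(D)$.
In particular, $y^k\notin\tau(e)$.
Whenever $e^k\subseteq\acl(A)$, we have $y^k\in\acl(A\cup D)\cap Y\subseteq\sigma(A)\cup\sigma(D)$, and so $y^k\in\sigma(A)$.
Hence, $y^k\in\tau(e^k)$, and we can take $e'=e^k$.
\end{proof}

We can now prove the main result of this subsection.

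\begin{lemma}
\label{lm-cert}
For every scheme $I$, every $q$ and every sufficiently large $s$, there is $r$ such that
every $r$-homogeneous set of size $s$ in an instance of $I$ is a $q$-certificate.
\end{lemma}

\begin{proof}
Suppose that the statement fails for infinitely many $s$.
Enumerate all formulas $\varphi(\bar x,y)$ in the language of $(H,Y)$.
For each of these values of $s$, choose $r_s\ge s$ that is at least the constants of Lemma~\ref{lm-swap} for $s$ and the first $s$ formulas.
Then choose an instance with an $r_s$-homogeneous set $Y$ of size $s$ that is not a $q$-certificate.
For a vertex $x$ of $H$, let $\sigma(x)$ be the set of $y\in Y$ such that $\hat x$ meets $B_{r_s}(y)$.
The sets $B_{r_s}(y)$ are disjoint, so $|\sigma(x)|\le d$, and $\sigma(y)=\{y\}$ for $y\in Y$.

Take an ultraproduct of all these objects and keep the notation $G$, $H$, $Y$, $S$, $\sigma$, $L_i$ and $H_i$ for the result.
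The set $Y$ is infinite and the tuple $S$ is finite.
By Lemma~\ref{lm-sound}, the example of size $s$ violates $\Omega_i^q$ for all $i\le s$.
Hence, in the ultraproduct,
\begin{equation}
H_i\not\models\Omega_i^q\quad\mbox{for every $i\ge 1$.}\label{eq-fail}
\end{equation}
Let $M$ be the structure on $V(H)$ whose relations are the colors and the edge relations of all the graphs $H_i$.

We claim that $M$ is stable.
Let $G^+$ be $G$ with an added $d$-ary relation consisting of the names of the vertices of $Y$.
Since $r_s$ tends to infinity, each component of $G-S$ meets at most one of these names.
So after deleting $S$, each component of the Gaifman graph of $G^+$ is a subgraph of $G$ with edges added among at most $d$ vertices.
It follows that this Gaifman graph has no subdivision of $K_{p+d+|S|}$.
By Proposition~\ref{prop-super}, $G^+$ is stable, and $M$ is stable by (S1).

By Lemma~\ref{lm-swap}, for every finite tuple $\bar x$, all elements of $Y\setminus\sigma(\bar x)$ have the same type over $\bar x$ in $M$.
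There are infinitely many of them, so they are not algebraic over $\bar x$, and the assumptions of Lemma~\ref{lm-trivial} hold.
Moreover, any element of $Y$ with a different type over $\bar x$ is algebraic over $\bar x$.
Thus, all elements of $Y$ have the same type over $\bar x$ if and only if $\acl(\bar x)\cap Y=\emptyset$.

Let $X$ be the set of vertices that belong to no $L_i$.
Every formula on $M$ is equivalent to a formula of rank at most $i$ on $H_i$ for all large $i$.
So, by the definition of $L_{i+1}$, we have $\acl(x)\cap Y=\emptyset$ for every $x\in X$.
Lemma~\ref{lm-trivial} and induction extend this to all finite tuples from $X$.
We conclude that all elements of $Y$ have the same type over $X$.

Write $\bar u\equiv\bar u'$ if the finite tuples $\bar u$ and $\bar u'$ have the same type over $X$ in $M$.
We next show that if $\bar u\equiv\bar u'$, then for every $v$ there is $v'$ with $\bar uv\equiv\bar u'v'$.
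By (S1), the type of $\bar uv$ over $X$ is definable over a countable set $X_0\subseteq X$.
By saturation, there is $v'$ such that $\bar uv$ and $\bar u'v'$ have the same type over $X_0$.
Consider a formula $\psi$, and let $\theta(\bar z)$ be a formula over $X_0$ that is equivalent to $\psi(\bar uv,\bar z)$ for all tuples $\bar z$ from $X$.
By saturation, there is $i$ such that this equivalence holds for all $\bar z$ with no entry in $L_i$.
This is a first order property of $\bar uv$ over $X_0$, so $\bar u'v'$ has it too.
Hence, $\bar uv\equiv\bar u'v'$.

Finally, we prove by induction on $k$ that if $\bar u\equiv\bar u'$, then $\omega_i^k(\bar u,\bar u')$ holds for some $i$.
For $k=0$, note that corresponding entries are either equal or both outside $X$, and
take $i$ such that $L_i$ contains all entries outside $X$.
For the induction step, consider the sets of vertices $v$ satisfying $\exists v'\,\omega_i^k(\bar uv,\bar u'v')$.
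These sets are definable, they increase with $i$ by Lemma~\ref{lm-sound}, and
they cover $M$ by the previous paragraph and the induction hypothesis.
By saturation, one of them equals $M$.
The same holds with the roles of the tuples exchanged, so $\omega_i^{k+1}(\bar u,\bar u')$ holds for some $i$.

In particular, every pair $y,y'\in Y$ satisfies $\omega_i^q(y,y')$ for some $i$.
By saturation, a single $i$ works for all pairs, which contradicts~(\ref{eq-fail}).
\end{proof}

\subsection{Algorithm}

By Lemmas~\ref{lm-lists} and~\ref{lm-cert}, every large set $W$ of vertices contains a certificate.
We need one that is cheap to verify, and we cannot try all $|W|^s$ candidates because $s$ depends on the formula.
Algorithm~\ref{alg} finds a certificate using a number of attempts linear in $|W|$.

The algorithm uses a randomized subroutine $\EE$ that evaluates a formula with at most one free variable in a graph.
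The subroutine returns either the correct set of vertices or truth value, or it reports a failure.
Different calls use independent randomness.
Let $H$ have $m\ge 1$ edges and let $t=|W|$.
A set of vertices is {\em heavy} if it is incident with more than $mt^{-1/(3d)}$ edges.
Given a set $U$ of vertices with a fixed order, we {\em probe} a set $Y$ as follows.
\begin{enumerate}
\item If $|Y|\ne s$, return $\bot$.
\item For $i=0,\ldots,s-1$, compute $L_{i+1}(Y)$ by calling $\EE$ on $H_i(Y)$ and $\lambda_i$.
If this set meets $U$, return the first vertex of the intersection.
Otherwise, if the set is heavy, return $\bot$.
\item Call $\EE$ on $H_s(Y)$ and $\Omega_s^q$. Return $\top$ if the sentence holds and $\bot$ if it does not.
\end{enumerate}
The probe also returns $\bot$ as soon as a call of $\EE$ fails.
Observe that it calls $\EE$ only on graphs with at most $mt^{-1/(3d)}$ edges, and it returns $\top$ only for $q$-certificates.

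\begin{algorithm}
{\bf Input:} a graph $H$, a set $W$ of $t$ vertices, integers $d$, $q$, $s$ and $b$\\
{\bf Output:} a $q$-certificate contained in $W$, or failure\\
$U:=$ the ends of $\lceil t^{1/(2d)}\rceil$ independent uniformly random edges of $H$\;
$C_0:=W$\;
\For{$k=0,\ldots,b-1$}{
  $Z:=$ the set of $s-1$ independent uniformly random vertices of $C_k$\;
  label each $y\in C_k$ with the result of probing $Z\cup\{y\}$\;
  $y^*:=$ a uniformly random vertex of $C_k$\;
  $C_{k+1}:=$ the vertices of $C_k$ with the same label as $y^*$\;
  }
output a set whose probe returned $\top$, or fail if there is none.\\
\caption{Searching for a certificate.}
\label{alg}
\end{algorithm}

\begin{lemma}
\label{lm-search}
Let $I$ be a scheme of dimension $d$ and $q$ an integer.
Let $s$ be sufficiently large, let $r$ be sufficiently large with respect to $s$, and let $b$ be as in Lemma~\ref{lm-lists}.
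There are $\gamma>0$ and $t^*$ such that the following holds for every instance $(H,G,\bar a)$ of $I$ in which $H$ has an edge.
If each call of $\EE$ made when probing an $r$-good set succeeds with probability at least $1/2$,
then Algorithm~\ref{alg} succeeds with probability at least $\gamma$ for every set $W$ of size $t\ge t^*$.
\end{lemma}

\begin{proof}
Choose $s$ and $r$ so that Lemmas~\ref{lm-lists} and~\ref{lm-cert} apply, and
take $c$, $N$ and $F_1,\ldots,F_b$ from Lemma~\ref{lm-lists}.
A fixed heavy set is disjoint from $U$ with probability at most $\exp(-t^{1/(6d)})$.
There are at most $st^s$ sets $L_i(Y)$ with $Y\subseteq W$, $|Y|=s$ and $1\le i\le s$.
So, for large $t$, the set $U$ meets all the heavy ones with probability at least $1/2$.
Fix such a set $U$, and let $\pi$ be the probability of success given $U$.

We first show that the sets $C_k$ are typically large.
We define partitions $\PP_k$ of the sets $C_k$.
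Let $\PP_0$ be the restriction to $W$ of the partition from Lemma~\ref{lm-lists}(c), so $|\PP_0|=O(t^{1/2})$.
In round $k$, split each member of $\PP_k$ as in Lemma~\ref{lm-lists}(c) if $|Z|=s-1$, and
then according to whether the label is $\bot$.
This produces at most $2c|\PP_k|$ parts.
A label other than $\bot$ is determined by the sets $L_i(Z\cup\{y\})\cap U$, so the label is constant on each part.
Let $\PP_{k+1}$ consist of the parts contained in $C_{k+1}$.
The set $D$ of vertices with a given label becomes $C_{k+1}$ with probability $|D|/|C_k|$.
Hence, the expectation of $|\PP_{k+1}|/|C_{k+1}|$ over the choice of $y^*$ is at most $2c|\PP_k|/|C_k|$.
It follows that
\begin{equation}
\Ex\,\frac{1}{|C_k|}\le\frac{(2c)^k|\PP_0|}{t}=O(t^{-1/2})\quad\mbox{for all $k\le b$.}\label{eq-large}
\end{equation}

We next show that the sets $C_k$ would have to be small if success were unlikely.
Let $\alpha_k$ be the maximum of $|A|/|C_k|$ over all sets $A\subseteq C_k$ on which at least $k$ of the functions $F_1,\ldots,F_b$ are constant.
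We have $\alpha_0=1$, and $\alpha_b=1/|C_b|$ by Lemma~\ref{lm-lists}(a).

Condition on the rounds before round $k$.
Let $A$ attain $\alpha_k$, and let $P$ be a set of $k$ indices of functions constant on $A$.
Call round $k$ {\em productive} if $y^*\in A$, the label of $y^*$ is a vertex $x\in U$, and
$F_i(y^*)=F_{i'}(x)$ for some $i\notin P$ and some $i'$.
Given the labels and $C_{k+1}$, the vertex $y^*$ is uniformly distributed in $C_{k+1}$.
For fixed $i\notin P$ and $i'$, the vertices $y\in A\cap C_{k+1}$ with $F_i(y)=F_{i'}(x)$ form a set on which $k+1$ of the functions are constant.
So the overall probability that round $k$ is productive is at most $b^2\,\Ex\,\alpha_{k+1}$.

For a lower bound, suppose that $|A|\ge N^2$.
Then $N$ independent random vertices of $A$ are distinct with probability at least $1/2$, and in that case they contain a regular set.
By symmetry, $s$ independent random vertices of $A$ form a regular set with probability at least $\frac12\binom{N}{s}^{-1}$.
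The vertex $y^*$ is chosen independently of $Z$ and of the probes.
Hence, $Y=Z\cup\{y^*\}$ is a regular subset of $A$ with probability at least $\frac12\binom{N}{s}^{-1}\alpha_k^s$, and
given such a set $Y$, the vertex $y^*$ is uniformly distributed in $Y$.

Since $Y$ is $r$-good, no call of $\EE$ fails during its probe with probability at least $2^{-s-1}$.
Assume that no call fails.
If $L_s(Y)$ is disjoint from $U$, then none of the sets $L_i(Y)$ is heavy, and the probe returns $\top$ by Lemma~\ref{lm-cert}.
Otherwise, the probe returns a vertex $x\in L_s(Y)$ that is determined by $Y$ and $U$.
By regularity, there are $y\in Y$, $i$ and $i'$ such that $F_i(y)=F_{i'}(x)$ and $F_i$ is not constant on $Y$.
Since $Y\subseteq A$, we have $i\notin P$.
With probability $1/s$ we have $y^*=y$, and then the round is productive.

So the algorithm succeeds or the round is productive with probability at least $\beta\alpha_k^s$,
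where $\beta=2^{-s-2}s^{-1}\binom{N}{s}^{-1}$.
In the remaining case $|A|<N^2$, we have $\alpha_k^s\le N^2/|C_k|$.
Taking expectations and using Jensen's inequality, we obtain
\begin{equation}
\pi+b^2\,\Ex\,\alpha_{k+1}\ge\beta\left((\Ex\,\alpha_k)^s-N^2\,\Ex\,\frac{1}{|C_k|}\right)\;\mbox{.}\label{eq-step}
\end{equation}

Set $\eta_0=1$ and $\eta_{k+1}=\beta\eta_k^s/(3b^2)$.
By~(\ref{eq-large}), we can choose $t^*$ so that $N^2\,\Ex(1/|C_k|)<\eta_b$ for all $k\le b$.
If $\pi<\eta_b$, then~(\ref{eq-step}) yields by induction that $\Ex\,\alpha_k\ge\eta_k$ for all $k\le b$.
This is impossible because $\Ex\,\alpha_b=\Ex(1/|C_b|)<\eta_b$.
Hence, $\pi\ge\eta_b$, and the lemma holds with $\gamma=\eta_b/2$.
\end{proof}

\section{FO model checking}
\label{sec-FO}

We now assemble the recursive algorithm and prove Theorem~\ref{thm-main}.
A {\em setting} consists of positive integers $d$, $b$ and $h$, and integers $s_j\ge 2$ and $t_j\ge 2$ for $0\le j<h$.
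Let $q_0$ be the quantifier rank of the input sentence, and let $q_{j+1}=\max\{s_j+1,2q_j+2\}$.
Note that a probe with $q=q_j$ and $s=s_j$ uses only formulas of rank at most $q_{j+1}$.

For a given setting, we define procedures $\EE_0,\ldots,\EE_h$.
The procedure $\EE_j$ evaluates a formula of rank at most $q_j$ with at most one free variable in a graph $H$.
If $H$ has no edges, it does so directly, by keeping $q_j+1$ vertices with each combination of colors.
If $H$ has an edge and $j=h$, it fails.

In the remaining case, $\EE_j$ uses the following {\em reduction}.
Suppose that at most $q_j$ vertices of $H$ have been {\em marked}, each with a new color of its own.
Start with $W=V(H)$.
As long as $t=|W|>t_j$, run Algorithm~\ref{alg} up to $t$ times on the marked graph with $q=q_j$, $s=s_j$ and $\EE=\EE_{j+1}$.
If a run returns a certificate, remove all but one of its vertices from $W$, and let the remaining one represent them.
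If all $t$ runs fail, then $\EE_j$ fails.
By Lemma~\ref{lm-sound}, a successful reduction assigns to each vertex a representative with the same $q_j$-type in the marked graph, and
there are at most $t_j$ representatives.

The procedure $\EE_j$ evaluates its formula by the usual recursion on subformulas.
At each quantifier, it marks the vertices assigned to variables so far, performs the reduction, and tries only the representatives.
This is correct because the quantified subformula has rank less than $q_j$, and
referring to the marked vertices through their colors increases the rank by at most one.
A free variable is handled by one initial reduction, after which each vertex receives the truth value of its representative.
Thus, for every setting and every graph, $\EE_j$ either fails or returns the correct answer.
On a formula $\psi$, it performs at most $1+|\psi|\,t_j^{q_j}$ reductions.

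We next choose the numbers $s_j$ for a given scheme $I$ and a given $q_0$.
An {\em $r$-step at depth $j$} transforms an instance $(H,G,\bar a)$ as follows.
First, at most $q_j$ vertices are marked and their names are appended to $\bar a$.
Then an $r$-good set $Y$ of size $s_j$ in the marked instance, with separator $S$, and an index $i\le s_j$ are chosen.
The new instance consists of the graph $H_i(Y)$ formed from the marked graph, the graph $G$, and
the parameter tuple that lists $S$ and then the names of the vertices of $Y$.
The vertices and their names do not change.

Suppose that $s_0,\ldots,s_{j-1}$ have been chosen.
The instances that arise from instances of $I$ by steps at depths $0,\ldots,j-1$ and by marking at depth $j$
belong to finitely many schemes of dimension $d$, and these schemes do not depend on $r$.
So we can choose $s_j$ and $r_j$ such that Lemma~\ref{lm-search} applies to all of them with $q=q_j$, $s=s_j$ and any $r\ge r_j$.
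Let $\rho_j$ be the largest of the constants that Corollary~\ref{cor-ball} gives for these schemes and $s_j$.

\begin{lemma}
\label{lm-depth}
There are $h\ge 1$ and $r\ge\max\{r_0,\ldots,r_{h-1}\}$ such that
every graph obtained from an instance of $I$ by $r$-steps at depths $0,\ldots,h-1$ has no edges.
\end{lemma}

\begin{proof}
Suppose otherwise.
For every $h$, take $r$ at least $h$ and at least $r_j$ and $\rho_j$ for all $j<h$, and
choose a sequence of $h$ such steps together with an edge $xx'$ that survives all of them.
Let $Y_j$ be the set chosen at depth $j$, and
let $J_j\supseteq Y_j$ be an $r$-homogeneous set of size at least $r$ with the separator $S_j$ used in this step.
One of $x$ and $x'$ belongs to $L_{s_j}(Y_j)$.
By Corollary~\ref{cor-ball}, there is $y_j\in Y_j$ such that the tuple $(\hat x,\hat x')$ meets $B_{\rho_j}(y_j)$, taken in $G-S_j$.

Take an ultraproduct of these examples over all $h$ and keep the notation.
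For every $j$, the tuple $S_j$ is finite and the set $J_j$ is infinite.
The tuples $(\hat y,S_j)$, $y\in J_j$, have the same complete type in $G$.
Since $S_j$ starts with the parameters at depth $j$, it contains $S_i$ and $\hat y_i$ for all $i<j$.
Hence, these tuples have the same type over all $S_i$ and $\hat y_i$ with $i<j$.

Let $\chi_j(\bar z;\hat y,S_j)$ be the formula stating that the $2d$-tuple $\bar z$ meets $B_{\rho_j}(y)$.
The sets $B_{\rho_j}(y)$, $y\in J_j$, are disjoint, so any $2d+1$ of these formulas are inconsistent.
Therefore, $\chi_j(\bar z;\hat y_j,S_j)$ divides over the parameters of the formulas $\chi_i(\bar z;\hat y_i,S_i)$, $i<j$.
The tuple $(\hat x,\hat x')$ satisfies all these formulas.
Since $G$ is superstable by Proposition~\ref{prop-super}, this contradicts (S3).
\end{proof}

It remains to choose the thresholds $t_j$ and to bound the running time.
We assume that sampling uniformly from a given set takes constant time.

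\begin{proof}[Proof of Theorem~\ref{thm-main}.]
Fix $p$, a scheme $I$ of dimension $d$ and a sentence $\varphi$.
Constants hidden in the $O$-notation may depend on these.
Choose the numbers $s_j$ as above, $h$ and $r$ as in Lemma~\ref{lm-depth}, and $b$ as in Lemma~\ref{lm-lists}.
Only finitely many formulas can be passed to each procedure $\EE_j$.

We choose $t_{h-1},\ldots,t_0$, in this order, so that
$\EE_j$ succeeds with probability at least $1/2$ on each of these formulas and
every graph obtained from an instance of $I$ by $r$-steps at depths $0,\ldots,j-1$.
This holds for $j=h$ by Lemma~\ref{lm-depth}.
Suppose that it holds for $j+1$.
Then Lemma~\ref{lm-search} applies to all runs of Algorithm~\ref{alg} made by $\EE_j$ on such a graph,
with common constants $\gamma$ and $t^*$.
Each value of $t$ occurs at most once in a reduction.
So, if $t_j\ge t^*$, the procedure $\EE_j$ fails with probability
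$$O\bigl(t_j^{q_j}\bigr)\sum_{t>t_j}(1-\gamma)^t\;\mbox{,}$$
which is less than $1/2$ for large $t_j$.
In particular, $\EE_0$ succeeds with probability at least $1/2$ on every graph in $I(\GG_p)$.

We next bound the running time in this setting.
A call of one of the procedures is {\em proper} if its graph has an edge.
We claim that a call of $\EE_j$ on a graph with $m$ edges leads to $O(m^{12d})$ proper calls in total, including itself.
This is clear if $j=h$ or $m=0$.
Otherwise, $\EE_j$ performs $O(1)$ reductions.
For each value of $t$, a reduction makes $O(t^2)$ calls of $\EE_{j+1}$, each on a graph with at most $mt^{-1/(3d)}$ edges.
By downward induction on $j$, the number of proper calls is at most
$$1+O\left(\sum_{t\ge 1}t^2\bigl(mt^{-1/(3d)}\bigr)^{12d}\right)=1+O\left(m^{12d}\sum_{t\ge 1}t^{-2}\right)=O(m^{12d})\;\mbox{.}$$
Each proper call performs $O(n^3)$ probes, and each probe takes time $O(n^2)$ apart from its own proper calls.
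Since $m\le n^2$, the procedure $\EE_0$ runs in time $T=O(n^{24d+5})$.

The algorithm \AAA{} does not know this setting, so it enumerates all settings.
In phase $k=1,2,\ldots$, it runs $\EE_0$ three times with each of the first $k$ settings, stopping each run after $2^k$ steps.
It also runs the brute force algorithm for $2^k$ steps.
It outputs the first answer that it obtains.
Hence, \AAA{} terminates on every input and is always correct.
Let $k_0$ be the index of the setting chosen above.
If $H$ is isomorphic to a member of $I(\GG_p)$,
then every phase $k\ge\max\{k_0,\log_2T\}$ yields an answer with probability at least $7/8$.
Phase $k$ takes time $2^kk^{O(1)}$, so the expected running time is $O(n^{24d+6})$.
\end{proof}

\section{Conclusion}
\label{sec-concl}

Conjecture~\ref{conj} remains open for general classes with bounded expansion.
The excluded topological minor gave us separators of bounded size and superstability,
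and the main obstacle to an extension is the use of superstability in Lemma~\ref{lm-depth}.
Each level of the recursion works with longer formulas, so it sees larger balls of $G$.
To see that this can go on indefinitely,
take the nodes of a deep rooted tree with large branching, and
join each leaf to its ancestor at depth $i$ by a new path of length $2^i$.
These graphs form a class with bounded expansion.
However, having the same ancestor at depth $i$ is definable for each $i$, so the ultraproducts are not superstable.
Handling such classes seems to require certificates that can be verified without increasing the quantifier rank.

The second limitation is the use of randomness, which is confined to Algorithm~\ref{alg}.
We know of no obstacle to a deterministic algorithm, or to the following common generalization of Conjecture~\ref{conj} and the main result of~\cite{dmt}.

\begin{problem}
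Is first order model checking fixed parameter tractable in $I(\GG)$
for every monadically dependent class $\GG$ and every interpretation scheme $I$ of any dimension?
\end{problem}

\end{document}
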